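\documentclass[runningheads,envcountsame,a4paper,12pt]{llncs}
\usepackage[margin=2.3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,booktabs,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\pind}{\perp\!\!\!\perp}
\newcommand{\cpind}{\perp\!\!\!\perp_{\rm c}}
\newcommand{\dep}{\mathord{=}}

\begin{document}
\title{Counting Entropies in Probabilistic Team Semantics:\\
An Index Theorem for Single-Letter Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Counting Entropies in Probabilistic Team Semantics}
\institute{}
\maketitle

\begin{abstract}
We study what can be expressed by comparing entropies of existentially
quantified random variables. Logics with entropy atoms work in this way, and so
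do the single-letter formulas of information theory. To every transcendental
function definable in the real exponential field we attach, near a generic
point, a quadratic form of some signature $(a,b)$. We prove that exactly $a+1$
expressions in entropies and divergences are needed to write the function as a
maximum, and exactly $b+1$ to write it as a minimum. The auxiliary variables
may have arbitrarily large finite alphabets. It follows that channel capacity
has no single-letter formula as a minimum. A second invariant shows that
Kullback--Leibler divergence has no single-letter formula in entropies alone.
In probabilistic team semantics we obtain a strict infinite hierarchy above
probabilistic independence logic, and we separate several natural formulations
of the entropy atom. All results are unconditional.
\end{abstract}

\section{Introduction}

Team semantics \cite{hodges,vaananen} interprets a formula in a set of
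assignments, so that dependencies between variables become atomic statements.
Its probabilistic version \cite{DHKMV} gives weights to the assignments.
Variables then behave as random variables, and an existential quantifier
introduces an auxiliary random variable.

We start from the work of Hannula, Hirvonen, Kontinen, Kulikov and Virtema
\cite{facets}. They compared marginal identity, marginal distribution
equivalence and conditional independence, and proved
$\FO(\approx)<\FO(\approx^*)\le\FO(\cpind)$. They proposed entropy atoms as the
next object of study, and expected the outcome to depend strongly on the choice
of atom. The last two logics of their chain have since been related to additive
and to full real arithmetic \cite{HV,HKBV}. Entropy atoms were introduced in
\cite{negation}, where they are shown to define conditional independence. We
know of no method for separating entropy logics from one another. These logics
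contain $\mathsf{NP}$, and their formulae quantify over more and more real
numbers as the structure grows.

Information theory has an older form of the same question. A \emph{single-letter
formula} optimizes a fixed number of entropy expressions over auxiliary random
variables, and K\"orner \cite{korner} asked what this notion amounts to. Agarwal
\cite{agarwal} formalized it by means of polynomial constraints and fixed
alphabets. He used uncomputability to rule out such formulas for certain
channels with memory; see also \cite{hmm} on closed forms for entropy rates. Li
\cite{li} showed that very general capacity regions become expressible if
countable alphabets and many quantifier alternations are allowed, and he
proposed to classify formulas by their alternations. These results do not
determine which formulas exist for a computable quantity such as the capacity
of a channel $W$. Two formulas are classical \cite{CK}:
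\begin{equation}\label{eq:cap}
C(W)=\max_P I(P,W)=\min_Q\max_x D(W_x\|Q).
\end{equation}
The first is a pure maximum of one expression. Written as a pure minimum, the
second has one constraint for each input letter $x$. Can auxiliary variables
reduce this to a fixed number?

In this article we determine the exact number of expressions that a quantity
requires. Let $F$ be a transcendental function definable with $+$, $\times$ and
$\exp$. Near a generic point, the graph of $F$ is the envelope of a family given
by a single expression, in a normal form that we call reduced. Suppose that the
Hessian of this expression in the parameters of the family has $a$ positive and
$b$ negative eigenvalues. Our \emph{index theorem} (Theorem~\ref{thm:index})
states that
\begin{quote}
a maximum formula for $F$ needs exactly $a+1$ expressions, and a minimum formula
needs exactly $b+1$.
\end{quote}
Semialgebraic constraints are free of charge, and the finite auxiliary alphabets
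may be of any size. For the capacity of $n\times n$ channels the two numbers are
$1$ and $n$, so both formulas in \eqref{eq:cap} are optimal. The same method
shows that $D(P\|Q)$ on $n$ points needs at least $n-1$ expressions if only
entropies may be used.

We then return to team semantics and confirm the expectation of \cite{facets}.
Each additional occurrence of an entropy atom increases expressive power.
Entropy atoms cannot define divergence atoms. Together they can define neither
equality of entropies given each value of a third variable, nor equality of
R\'enyi entropies of an irrational order. They express lower bounds on channel
capacity but not upper bounds.

The proofs rest on the functional transcendence theorem of Ax \cite{ax} and on a
lemma of Rosenlicht \cite{rosenlicht}. The main step shows that entropy
equations cannot have singular solutions for transcendental reasons, which
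excludes any analogue of merging equations into a sum of squares. Kirby
\cite{kirby} uses Ax's differential forms in a related way, to obtain
nonsingular systems of exponential equations. Differential algebra was applied
to lower bounds for computations with logarithms in \cite{GSY}. The use of
tensors $\sum p_j\otimes\log p_j$ for entropy goes back to Cathelineau
\cite{cathelineau}; see also \cite{EG}. Our envelopes are generating families in
the sense of contact geometry.

\section{Preliminaries}\label{sec:prel}

All logarithms are natural. We write $H$ for Shannon entropy and $D$ for
Kullback--Leibler divergence. Semialgebraic sets may have arbitrary real
coefficients. A \emph{Nash function} is an analytic semialgebraic function.

We use the unscaled semantics of \cite{facets}. Let $\A$ be a structure with
finite domain $A$, and let $V$ be a finite set of variables. A
\emph{probabilistic team} over $V$ is a map $\X\colon A^V\to\R_{\ge0}$, which we
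regard as a point of a Euclidean space. Formulae are in negation normal form.

\begin{definition}
A team $\X$ over $V$ satisfies
\begin{itemize}
\item a first-order literal if every assignment of positive weight satisfies it;
\item $\phi\wedge\psi$ if it satisfies both $\phi$ and $\psi$;
\item $\phi\vee\psi$ if it is the sum of a team satisfying $\phi$ and a team
satisfying $\psi$;
\item $\exists x\,\phi$ if $\phi$ holds in some team $\Y$ over $V\cup\{x\}$ that
has the same marginal on $V\setminus\{x\}$ as $\X$;
\item $\forall x\,\phi$ if $\phi$ holds in the one such $\Y$ whose weights do
not depend on the value of $x$.
\end{itemize}
\end{definition}

Probabilistic atoms are evaluated in the normalized team, and the zero team
satisfies all of them. The \emph{algebraic atoms} are those of \cite{facets}:
conditional independence ($\cpind$), equality of marginal distributions
($\approx$), their equality up to relabelling ($\approx^*$), and functional
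dependence ($\dep(\cdot)$). Each defines a semialgebraic set of teams. An
\emph{entropy atom} is a linear equation or inequality between entropies
$H(\vec x)$ of variable tuples. This includes the atom $H(\vec x)=H(\vec y)$ of
\cite{negation}. A \emph{divergence atom} has the form
$D(\vec x\|\vec y)\le H(\vec z)$, where the divergence is taken between the
marginal distributions of $\vec x$ and $\vec y$.

We write $\FO(H)$ for first-order logic with algebraic and entropy atoms, and
$\FO(H,D)$ for its extension by divergence atoms. A subscript $k$ allows at most
$k$ occurrences of entropy and divergence atoms. Thus
$\FO(H)_0\equiv\FO(\cpind)$ by \cite{facets}. As in that paper, logics are
compared on open formulae.

\begin{example}\label{ex:cap}
Suppose that $x$ has full support in $\X$, and let $W$ be the channel given by
the conditional distribution of $y$ given $x$. Consider the formula
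\[
\exists x'\exists y'\Big(xy\pind x'y'\ \wedge\
\big(x\ne x'\vee(x=x'\wedge xy\approx xy')\big)\ \wedge\
H(x')+H(y')-H(x'y')\ge H(z)\Big).
\]
The first two conjuncts say that $x'y'$ is an independent use of $W$ with some
input distribution. Hence the formula expresses $C(W)\ge H(z)$. We shall see
that no formula expresses $C(W)\le H(z)$.
\end{example}

The next definition retains only the geometry of such formulae.

\begin{definition}
A \emph{term} on a semialgebraic set $S$ is a function
\[
\Phi=c_0+\sum_{j=1}^s c_j\log r_j,
\]
where the $c_j$ and $r_j$ are semialgebraic functions on $S$ and $r_j>0$. It is
a \emph{Nash term} if these functions are Nash. It is \emph{pure} if $c_j$ is a
constant multiple of $r_j$ for each $j\ge1$. A \emph{$k$-set} in $\R^N$ is a
countable union of sets of the form
\begin{equation}\label{eq:basic}
\pi\big(\{z\in S\mid\Phi_1(z)=\dots=\Phi_k(z)=0\}\big),
\end{equation}
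where $\pi\colon S\to\R^N$ is semialgebraic and the $\Phi_i$ are terms on $S$.
It is a \emph{pure} $k$-set if all the terms can be chosen pure.
\end{definition}

Neither $s$ nor the dimension of $S$ is restricted. Any linear combination of
entropies is a pure term: to handle $0\log0$, replace a vanishing probability by
$1$. A divergence is a term on the set where it is finite. Von Neumann entropies
are also pure terms, since eigenvalues are semialgebraic.

Semialgebraic images and preimages of $k$-sets are $k$-sets. The product of a
$k$-set and an $l$-set is a $(k+l)$-set, and so is their intersection. By
introducing variables for the values of the terms, we may replace the equations
in \eqref{eq:basic} by any semialgebraic condition on
$z,\Phi_1(z),\dots,\Phi_k(z)$. All these operations preserve purity. They yield
the following proposition (see Appendix~\ref{app:trans}).

\begin{proposition}\label{prop:trans}
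Over any finite structure, the teams satisfying a formula of $\FO(H,D)_k$ form a
$k$-set. For a formula of $\FO(H)_k$ they form a pure $k$-set.
\end{proposition}

\begin{definition}
Let $U\subseteq\R^m$ be open and let $F\colon U\to\R$. A \emph{max-formula with
$k$ terms} for $F$ is a $k$-set $X\subseteq U\times\R$ such that
$F(p)=\max\{t\mid(p,t)\in X\}$ for all $p\in U$. A \emph{min-formula} is defined
in the same way with $\min$.
\end{definition}

For instance, maximize the smallest of $k$ sums of mutual informations over
auxiliary variables that obey Markov conditions. This is a max-formula with $k$
terms. Since countable unions are allowed, no bound on the finite auxiliary
alphabets is needed. We do require that the optimum is attained, as it is when
the alphabets are bounded. Without this requirement every continuous function
would have a formula with no terms.

Conversely, every Nash term is locally an expression in entropies and
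divergences. Let $L$ be a large constant, and for $j\le s$ put
$P_j=\frac1{2s}+\frac{c_j}L$, $P'_j=\frac1{2s}$ and $Q_j=\frac{r_j}L$. Add one
outcome that has $Q$-mass $\frac12$ and carries the remaining mass of $P$ and
$P'$, and another that carries the remaining mass of $Q$. Then $\Phi$ differs by
a Nash function from $L\big(H(P')+D(P'\|Q)-H(P)-D(P\|Q)\big)$.

\paragraph{\textbf{Definable Sets.}}
A set or function is \emph{definable} if it is first-order definable with
parameters in $(\R,+,\times,<,\exp)$. Every set \eqref{eq:basic} is definable.
We use the following known facts.
\begin{enumerate}[(F1)]
\item Every definable set is existentially definable \cite{wilkie}. It is
therefore a $k$-set for some $k$, since $y=e^x$ means $x-\log y=0$.
\item A definable set with empty interior is nowhere dense, and a definable
surjection has a definable section. A definable function on an open set is
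analytic on a dense open subset \cite{wilkie,DM,dries}.
\item Every semialgebraic set is a finite disjoint union of Nash submanifolds,
each Nash diffeomorphic to an open box \cite[Sect.~2.9]{BCR}.
\end{enumerate}

\section{Regularity of Entropy Constraints}\label{sec:reg}

We show in this section that, along any definable analytic family of solutions,
a system of term equations can be replaced by a subsystem with independent
gradients. Sect.~\ref{sec:symbols} sets up the algebra, and
Sect.~\ref{sec:pres} draws the geometric conclusions.

\subsection{Symbols of Terms}\label{sec:symbols}

Let $B\subseteq\R^m$ be an open ball with coordinates $p=(p_1,\dots,p_m)$. Let
$\cO$ be the ring of real analytic functions on $B$, and let $M$ be its field of
fractions. To \emph{shrink} $B$ is to replace it by a nonempty open ball inside
it. By the identity theorem, this does not affect linear or algebraic
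independence.

Let $d\colon M\to\Omega=\Omega_{M/\R}$ be the universal derivation into the
K\"ahler differentials. Elements of $M$ are algebraically independent over $\R$
iff their differentials are linearly independent over $M$. Note that $d$ is not
the analytic differential. For example, $dp_1$ and $d(e^{p_1})$ are linearly
independent.

\begin{theorem}[{Ax \cite[Theorem 3]{ax}}]\label{thm:ax}
If $f_1,\dots,f_s\in\cO$ are linearly independent over $\Q$ modulo constants,
then the transcendence degree of $\R(f_1,\dots,f_s,e^{f_1},\dots,e^{f_s})$ over
$\R$ is at least $s+\operatorname{rank}(\partial f_j/\partial p_i)$.
\end{theorem}

\begin{lemma}[{Rosenlicht \cite[Proposition 4]{rosenlicht}}]\label{lem:ros}
Let $K\subseteq M$ be a subfield and let $c_1,\dots,c_s\in K$ be linearly
independent over $\Q$. Let $r_1,\dots,r_s\in M\setminus\{0\}$ and $c_0\in M$. If
$dc_0+\sum_j c_j\,dr_j/r_j=0$ in $\Omega_{M/K}$, then $c_0,r_1,\dots,r_s$ are
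algebraic over $K$.
\end{lemma}

The map $f\mapsto d(e^f)/e^f-df$ is additive and vanishes on constants. It thus
induces an $M$-linear map
\[
\omega\colon M\otimes_\Q(\cO/\R)\to\Omega,\qquad
\omega(c\otimes f)=c\Big(\frac{d(e^f)}{e^f}-df\Big).
\]
The next lemma is a step in Ax's proof (cf.\ \cite{kirby}). We recall the
argument in Appendix~\ref{app:inj}.

\begin{lemma}\label{lem:inj}
The map $\omega$ is injective.
\end{lemma}

Let $O\subseteq\R^\nu$ be an open box. We call an analytic map $v\colon B\to O$
\emph{generic} if its components are algebraically independent over $\R$. Let
$h$ be a nonzero Nash function on $O$, and take a polynomial relation
$R(z,h(z))=0$ of least degree in $h$. Then $R(z,0)$ is a nonzero polynomial, so
$h\circ v\ne0$. Thus $h\mapsto h\circ v$ embeds the Nash functions on $O$ into
$M$. Differentiating the relation, once analytically and once with $d$, gives
the chain rule $d(h\circ v)=\sum_i(\partial_ih\circ v)\,dv_i$.

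The \emph{symbol} along $v$ of a Nash term $\Phi=c_0+\sum_jc_j\log r_j$ on $O$
is
\[
\tau(\Phi)=\sum_{j\ge1}(c_j\circ v)\otimes\log(r_j\circ v).
\]
Put $f_j=\log(r_j\circ v)$, and omit ``$\circ\,v$'' on the right-hand sides
below. By the chain rule and the Leibniz rule,
\begin{align*}
\textstyle\sum_i(\partial_i\Phi\circ v)\,dv_i
 &=dc_0+\textstyle\sum_jf_j\,dc_j+\sum_jc_j\,dr_j/r_j,\\
d(\Phi\circ v)&=dc_0+\textstyle\sum_jf_j\,dc_j+\sum_jc_j\,df_j.
\end{align*}
Subtracting, we find that
\begin{equation}\label{eq:symbol}
\Phi\circ v=0\quad\text{implies}\quad
\sum_i(\partial_i\Phi\circ v)\,dv_i=\omega(\tau(\Phi)).
\end{equation}
The $dv_i$ are linearly independent and $\omega$ is injective. So for terms that
vanish along $v$, the gradients along $v$ and the symbols satisfy the same
linear relations over $M$.

\begin{lemma}\label{lem:dep}
Let $v\colon B\to O$ be generic, and let $\Phi_0,\dots,\Phi_l$ be Nash terms on
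$O$ that vanish along $v$. Suppose that $\nabla\Phi_0\circ v$ is an $M$-linear
combination of $\nabla\Phi_1\circ v,\dots,\nabla\Phi_l\circ v$. Then
$h_0\Phi_0=\sum_{i=1}^lh_i\Phi_i$ on $O$ for some Nash functions $h_i$ with
$h_0\ne0$.
\end{lemma}

\begin{proof}
Among the arguments of all the logarithms, choose $r_1,\dots,r_s$ so that the
functions $\log(r_j\circ v)$ form a maximal family that is $\Q$-linearly
independent modulo constants. Any other argument agrees along $v$ with a
function $C\prod_jr_j^{q_j}$, where $C>0$ and $q_j\in\Q$. Both are Nash, so they
agree on $O$. We can therefore write
$\Phi_i=c_{i0}+\sum_{j=1}^sc_{ij}\log r_j$ for all $i$.

By \eqref{eq:symbol} and Lemma~\ref{lem:inj}, the row $(c_{0j}\circ v)_{j\ge1}$
is an $M$-linear combination of the rows $(c_{ij}\circ v)_{j\ge1}$ with $i\ge1$.
All entries lie in the fraction field of the Nash functions, embedded in $M$.
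Hence the coefficients can be chosen in that field. Clearing denominators, we
obtain Nash functions $h_0\neq0,h_1,\dots,h_l$ for which all logarithms cancel
in $h_0\Phi_0-\sum_{i\ge1}h_i\Phi_i$. This function is then Nash and vanishes
along $v$, so it is zero. \qed
\end{proof}

\subsection{Regular Presentations of $k$-Sets}\label{sec:pres}

\begin{proposition}\label{prop:reg}
Let $X\subseteq\R^N$ be a $k$-set and let $y\colon B\to X$ be definable and
analytic. After shrinking $B$, there are a generic map $v\colon B\to O$, a Nash
map $\pi\colon O\to\R^N$, and Nash terms $\Phi_1,\dots,\Phi_l$ on $O$ with
$l\le k$, such that
\begin{enumerate}[(a)]
\item $\pi\circ v=y$, and the common zero set $Z$ of the $\Phi_i$ satisfies
$v(B)\subseteq Z$ and $\pi(Z)\subseteq X$;
\item the gradients of $\Phi_1,\dots,\Phi_l$ are linearly independent at every
point of $O$.
\end{enumerate}
If $X$ is a pure $k$-set, the $\Phi_i$ can be chosen pure.
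\end{proposition}

\begin{proof}
Write $X$ as a countable union of sets \eqref{eq:basic}. Their preimages under
$y$ are definable and cover $B$. By Baire's theorem and (F2), one of them has an
interior point. Using (F2) again and shrinking $B$, we obtain an analytic map
$\zeta\colon B\to S$ with $\pi\circ\zeta=y$ and $\Phi_i\circ\zeta=0$ for all
$i\le k$. Replacing $S$ by a graph over it, we may assume that the components of
$\pi$ and all functions occurring in the terms are coordinates on $S$.

Among the semialgebraic sets $T\subseteq S$ for which $\zeta^{-1}(T)$ has an
interior point, choose one of least dimension, and decompose it by (F3).
Finitely many polynomials describe the pieces. On some ball inside
$\zeta^{-1}(T)$ their compositions with $\zeta$ all have constant sign, so
$\zeta$ maps this ball into a single piece. Shrink $B$ to this ball. Let
$\sigma$ be a Nash diffeomorphism from an open box $O$ onto the piece, and put
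$v=\sigma^{-1}\circ\zeta$. A polynomial relation between the components of $v$
would place $\zeta(B)$ in a semialgebraic subset of $S$ of smaller dimension.
Hence $v$ is generic. Composing $\pi$ and the terms with $\sigma$ gives (a) with
$l=k$.

Reorder the terms so that $\Phi_1,\dots,\Phi_l$ is a maximal subfamily whose
gradients along $v$ are linearly independent over $M$. Lemma~\ref{lem:dep}
applies to each remaining term. Choose $p_0\in B$ such that the $l$ gradients
are independent at $v(p_0)$, and none of the functions $h_0$ given by the lemma
vanishes there. On a small box around $v(p_0)$, condition (b) holds and the
first $l$ equations imply the others. Replace $O$ by this box and shrink $B$
accordingly. \qed
\end{proof}

It follows that Lagrange multipliers always exist. In the situation of
Proposition~\ref{prop:reg}, call a function $h$ \emph{supporting} if it is
analytic on an open set containing $X$, is nonnegative on $X$, and satisfies
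$h\circ y=0$. Then $h\circ\pi$ attains its minimum on $Z$ at every point of
$v(B)$. By (b) there are $\lambda_1,\dots,\lambda_l\in\cO$ with
\begin{equation}\label{eq:lagrange}
\nabla(h\circ\pi)\circ v=\sum_{i=1}^l\lambda_i\,\nabla\Phi_i\circ v.
\end{equation}
By \eqref{eq:symbol} and the chain rule for $\pi$, this gives
\begin{equation}\label{eq:mult}
\sum_{j=1}^N(\partial_jh\circ y)\,dy_j
=\sum_{i=1}^l\lambda_i\,\omega(\tau(\Phi_i)).
\end{equation}

\begin{theorem}\label{thm:trdeg}
Let $g\colon B\to\R^n$ be definable and analytic, and suppose that
$p_1,\dots,p_m$, $g_1,\dots,g_n$ are algebraically independent over $\R$. If the
graph of $g$ is a $k$-set, then $k\ge n$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:reg} to the graph and to $y=(p,g)$. Each function
$(p,t)\mapsto t_j-g_j(p)$ is supporting. By \eqref{eq:mult}, the $n$ elements
$dg_j-\sum_i(\partial_ig_j)\,dp_i$ lie in a subspace of $\Omega$ of dimension at
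most $k$. They are linearly independent by assumption. \qed
\end{proof}

The next lemma says that an equation imposed at a minimum costs no extra term.

\begin{lemma}\label{lem:free}
Let $X$ be a $k$-set, let $y\colon B\to X$ be definable and analytic, and let
$\Psi$ be a supporting Nash term. After shrinking $B$, there is a $k$-set $X'$
with $y(B)\subseteq X'\subseteq X\cap\{\Psi=0\}$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:reg}, taking $O$ so small that $\Psi\circ\pi$ is a
Nash term on $O$. By \eqref{eq:lagrange} and Lemma~\ref{lem:dep} we have
$h_0\cdot(\Psi\circ\pi)=\sum_ih_i\Phi_i$ with $h_0\ne0$. Put
$X'=\pi(Z\cap\{h_0\ne0\})$, and shrink $B$ to avoid the zeros of $h_0\circ v$.
\qed
\end{proof}

\section{The Index Theorem}\label{sec:index}

Let $F\colon B\to\R$ be definable and analytic. If $F$ is algebraic over
$\R(p)$, then after shrinking $B$ its graph is semialgebraic, and no terms are
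needed. Otherwise we call $F$ \emph{transcendental}.

\begin{definition}
A \emph{reduced envelope} of $F$ consists of an analytic map
$u^*\colon B\to\R^\rho$, where $\rho\ge0$, and a Nash term $\Psi(p,t,u)$ on an
open subset of $\R^m\times\R\times\R^\rho$ that contains the image of
$w=(p,F,u^*)$. They must satisfy the following conditions.
\begin{enumerate}[(E1)]
\item Along $w$ we have $\Psi=0$, $\partial_u\Psi=0$ and $\partial_t\Psi<0$.
\item Along $w$ the Hessian $\partial_u^2\Psi$ is nonsingular.
\item The $m+1+\rho$ components of $w$ are algebraically independent over $\R$.
\end{enumerate}
The envelope has \emph{signature} $(a,b)$ if this Hessian has $a$ positive and
$b$ negative eigenvalues.
\end{definition}

\begin{theorem}[Index theorem]\label{thm:index}
Let $F\colon B\to\R$ be definable, analytic and transcendental.
\begin{enumerate}[(i)]
\item After shrinking $B$, the function $F$ has a reduced envelope.
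\item Suppose that $F$ has a reduced envelope of signature $(a,b)$. Then every
point of $B$ has a neighbourhood $U_0$ with the following property. On each
nonempty open subset of $U_0$, the least number of terms in a max-formula for
$F$ is $a+1$, and the least number of terms in a min-formula is $b+1$.
\end{enumerate}
\end{theorem}

In particular, the signature does not depend on the choice of the envelope. We
prove (i) in Sect.~\ref{sec:exist} and (ii) in Sect.~\ref{sec:count}.

\subsection{Existence of Reduced Envelopes}\label{sec:exist}

By (F1), the graph of $F$ is a $k$-set for some $k$. Apply
Proposition~\ref{prop:reg} to it, with $y=(p,F)$. The function $t-F(p)$ is
supporting, so \eqref{eq:mult} shows that
\[
\theta=dF-\sum_i(\partial_iF)\,dp_i
\]
lies in the image of $\omega$. Moreover $\theta\ne0$, because $F$ is
transcendental. Write the preimage of $\theta$ as a sum of as few elementary
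tensors as possible, and factor out the first coefficient. This gives
\[
\theta=\mu\cdot\omega\Big(\sum_{j=1}^sc_j\otimes f_j\Big),\qquad
c_1=1,\quad\mu\neq0.
\]
By minimality, the $c_j$ are linearly independent over $\Q$, and the $f_j$ are
linearly independent over $\Q$ modulo constants. Shrink $B$ so that $\mu$,
$1/\mu$ and the $c_j$ are analytic. Put $r_j=e^{f_j}$ and
$c_0=-\sum_{j\ge1}c_jf_j$. Then
\begin{equation}\label{eq:theta}
\theta/\mu=dc_0+\sum_{j\ge1}f_j\,dc_j+\sum_{j\ge1}c_j\,dr_j/r_j.
\end{equation}

Let $K=\R(p,F,c_1,\dots,c_s)$. The elements $\theta,dc_1,\dots,dc_s$ vanish in
$\Omega_{M/K}$. By \eqref{eq:theta} and Lemma~\ref{lem:ros}, the functions
$c_0,r_1,\dots,r_s$ are therefore algebraic over $K$. Choose among
$c_2,\dots,c_s$ a transcendence basis $u^*=(u^*_1,\dots,u^*_\rho)$ of $K$ over
$\R(p,F)$. Then $w=(p,F,u^*)$ satisfies (E3), and all $c_j$ and $r_j$ are
algebraic over $\R(w)$.

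Apply the implicit function theorem to their minimal polynomials, at a point
where the relevant derivatives do not vanish. After shrinking $B$, this gives
Nash functions $\hat c_j$ and $\hat r_j>0$ on a box containing $w(B)$, with
$c_j=\hat c_j\circ w$ and $r_j=\hat r_j\circ w$. Define
\[
\Psi=\hat c_0+\sum_{j=1}^s\hat c_j\log\hat r_j.
\]
Then $\Psi\circ w=0$, and the symbol of $\Psi$ along the generic map $w$ is
$\sum_jc_j\otimes f_j$. By \eqref{eq:symbol},
\[
\sum_i(\partial_i\Psi\circ w)\,dw_i=\theta/\mu.
\]
Comparing the coefficients of $du^*_i$ and $dF$, we obtain $\partial_u\Psi=0$
and $\partial_t\Psi=1/\mu$ along $w$.

To prove (E2), consider the $\rho+1$ Nash terms
$\Psi,\partial_{u_1}\Psi,\dots,\partial_{u_\rho}\Psi$. They all vanish along
$w$. With respect to $f_1,\dots,f_s$, their symbols have the coefficient rows
$(\hat c_j)_{j\ge1}$ and $(\partial_{u_i}\hat c_j)_{j\ge1}$, composed with $w$.
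The functions $\hat c_j$ include $1,u_1,\dots,u_\rho$, and the corresponding
columns form a triangular matrix with ones on the diagonal. So the symbols are
linearly independent over $M$, and by \eqref{eq:symbol} and Lemma~\ref{lem:inj}
so are the gradients. Shrink $B$ so that the gradients are independent at every
point of $w(B)$. Their common kernel then has dimension $m$, and hence equals
the tangent space of the graph $w(B)$. If $(\partial_u^2\Psi)\xi=0$ at a point
of $w(B)$, then $(0,0,\xi)$ lies in this kernel. A tangent vector of a graph
over $p$ with zero $p$-component is zero, so $\xi=0$. This proves (E2). Finally,
replace $\Psi$ by $-\Psi$ if necessary to obtain $\partial_t\Psi<0$. \qed

\subsection{The Exact Number of Terms}\label{sec:count}

Fix $p_0\in B$ and put $w_0=w(p_0)$. After a linear change of the coordinates
$u$, we may write $u=(u',u'')\in\R^a\times\R^b$ so that the Hessian at $w_0$ is
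$\operatorname{diag}(I_a,-I_b)$. For $(p,t)$ near $(p_0,F(p_0))$, the function
$\Psi(p,t,\cdot)$ has a unique critical point $\hat u(p,t)$ near $u^*(p_0)$. Let
$G(p,t)$ be the critical value. By (E1) we have $\hat u(p,F(p))=u^*(p)$,
$G(p,F(p))=0$ and $\partial_tG<0$. Thus $G(p,t)$ has the sign of $F(p)-t$.

Near $w_0$, the equations $\partial_{u'}\Psi=0$ determine $u'$ as a function of
$(p,t,u'')$. Substitute this function into $\Psi$. The result has Hessian $-I_b$
in $u''$ at $w_0$, so it is strictly concave in $u''$ nearby, and its critical
point corresponds to $\hat u(p,t)$. In the same way, the equations
$\partial_{u''}\Psi=0$ lead to a strictly convex function of $u'$. Hence there
is an open box $E=E_1\times E_2\subseteq\R^{m+1}\times\R^\rho$ around $w_0$,
with $\hat u(E_1)\subseteq E_2$, on which
\begin{align}
\partial_{u'}\Psi=0&\quad\text{implies}\quad\Psi\le G,\label{eq:up}\\
\partial_{u''}\Psi=0&\quad\text{implies}\quad\Psi\ge G.\label{eq:down}
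\end{align}
In both cases equality holds only at $u=\hat u(p,t)$. In particular
$\hat u(p,t)$ is the only critical point in $E_2$, so $\hat u$ is definable. Let
$U_0$ be a ball around $p_0$ with $w(U_0)\subseteq E$. Then $w$ is definable on
$U_0$.

\paragraph{Upper bound.}
Consider the set
\[
\big\{(p,t)\in E_1\ \big|\ p\in U_0\text{ and }
\exists u\in E_2\ (\partial_{u'}\Psi=0\wedge\Psi\ge0)\big\}.
\]
Derivatives of Nash terms are terms, so this is an $(a+1)$-set. By
\eqref{eq:up} it consists exactly of the points of $E_1$ over $U_0$ with
$t\le F(p)$. It is thus a max-formula on $U_0$. It restricts to one on any open
subset, since an open set is a countable union of balls.

\paragraph{Lower bound.}
Let $X$ be a max-formula with $k$ terms for $F$ on a ball $U\subseteq U_0$. We
add the $b$ equations that the upper bound did not use, and put
\[
\widetilde X=\big\{(p,t,u)\in E\ \big|\ (p,t)\in X\text{ and }
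\partial_{u''}\Psi=0\big\}.
\]
This is a $(k+b)$-set, and it contains $w(U)$. On $\widetilde X$ we have
$t\le F(p)$, and hence $\Psi\ge G\ge0$ by \eqref{eq:down}. If $\Psi=0$ at a
point of $\widetilde X$, then $t=F(p)$ and $u=\hat u(p,t)=u^*(p)$. Thus $\Psi$
is supporting and $\widetilde X\cap\{\Psi=0\}=w(U)$. By Lemma~\ref{lem:free},
the graph of $(F,u^*)$ over some smaller ball is a $(k+b)$-set. Now (E3) and
Theorem~\ref{thm:trdeg} give $k+b\ge1+a+b$, that is, $k\ge a+1$.

The term $-\Psi(p,-t,u)$ gives a reduced envelope of $-F$ with signature
$(b,a)$. The claim for min-formulas follows. \qed

\medskip
Formulas on countably many balls can be combined by taking their union. With
(F2), we therefore obtain a criterion for arbitrary definable functions.

\begin{corollary}\label{cor:global}
Let $F$ be a definable function on an open set. There is a dense open subset $U$
such that, near each point of $U$, the function $F$ is either Nash or has a
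reduced envelope. It has a max-formula with $k$ terms on $U$ iff $a<k$ for every
signature $(a,b)$ that occurs. It has a min-formula with $k$ terms on $U$ iff
$b<k$ for every signature $(a,b)$ that occurs.
\end{corollary}

\section{Expressiveness of Single-Letter Formulas}\label{sec:letter}

A single-letter formula has the same number of terms for all alphabet sizes. To
exclude one, it suffices to prove a lower bound that grows with the alphabet.

\subsection{Channel Capacity and R\'enyi Entropy}

\begin{proposition}\label{prop:softmax}
Let $r_1,\dots,r_s$ be nonconstant, pairwise non-proportional affine functions
that are positive on $B$ and include $p_1,\dots,p_m$. Let $n\ge2$, and for
$i\le n$ let $g_i=\sum_j\kappa_{ij}\log r_j$, where the $\kappa_{ij}\in\R(p)$
have no poles on $B$. Suppose that no nontrivial $\Q$-linear combination of the
rows of $(\kappa_{ij})$ lies in $\Q^s$. Then $F=\log\sum_ie^{g_i}$ has a reduced
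envelope of signature $(0,n-1)$.
\end{proposition}

\begin{proof}
Let $u$ range over the positive distributions on $n$ points, with coordinates
$u_1,\dots,u_{n-1}$. Put
\[
\Psi=\sum_{i=1}^nu_i(g_i-\log u_i)-t,\qquad u_i^*=e^{g_i-F}.
\]
Then (E1) holds. The Hessian is the negative definite form
$-\sum_i\xi_i^2/u_i$ on the hyperplane $\sum_i\xi_i=0$. For (E3) we apply
Theorem~\ref{thm:ax} three times. The rank in that theorem is $m$ each time.

By unique factorization, the $\log r_j$ are $\Q$-linearly independent modulo
constants. Hence they are algebraically independent over $\R(p)$. The hypothesis
on $(\kappa_{ij})$ now shows that the $\log r_j$ and the $g_i$ together are
$\Q$-linearly independent modulo constants. Hence the $m+s+n$ functions $p$,
$\log r_j$, $e^{g_i}$ are algebraically independent. In particular, since
$n\ge2$, no positive integer power of $\sum_ie^{g_i}$ is a Laurent monomial in
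the $e^{g_i}$ over $\R(p)$. So $F$ is not a $\Q$-linear combination of the
$\log r_j$ and $g_i$ modulo constants. The third application shows that $p$,
$\log r_j$, $e^{g_i}$, $F$ are algebraically independent. Since
$u^*_i/u^*_n=e^{g_i}/e^{g_n}$, condition (E3) follows. \qed
\end{proof}

\begin{theorem}\label{thm:cap}
Let $n\ge2$. The least number of terms in a min-formula for the capacity of
positive $n\times n$ channels is $n$.
\end{theorem}

\begin{proof}
The upper bound is the second formula in \eqref{eq:cap}. For the lower bound,
take the off-diagonal entries of $W$ as coordinates, and let $B$ be a ball of
positive channels close to the identity matrix. We use Muroga's expression for
the capacity \cite{muroga}. Put
\[
h_x=\sum_yW_{xy}\log W_{xy},\qquad g=W^{-1}h,\qquad
F=\log\sum_ye^{g_y},\qquad Q_y=e^{g_y-F}.
\]
Then $D(W_x\|Q)=F$ for every $x$. Near the identity, $Q$ is almost uniform, so
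$P=QW^{-1}$ is a distribution. It satisfies $I(P,W)=F$, and hence $C(W)=F$ by
\eqref{eq:cap}.

We apply Proposition~\ref{prop:softmax}, with the $n^2$ entries $W_{xy}$ as the
functions $r_j$. For a row vector $q\in\Q^n$, the coefficient of $\log W_{xy}$
in $\sum_iq_ig_i$ is $(qW^{-1})_xW_{xy}$. Suppose that all these coefficients
are constant. Since $W_{x1}/W_{x2}$ is not constant, we get $(qW^{-1})_x=0$ for
every $x$, and so $q=0$. Thus the signature is $(0,n-1)$, and
Theorem~\ref{thm:index} gives the lower bound $n$. \qed
\end{proof}

Proposition~\ref{prop:softmax} also applies to $g_i=\alpha\log P_i$, where $P$
ranges over the positive distributions on $n$ points and $\alpha$ is irrational.
Recall that the R\'enyi entropy is
$H_\alpha(P)=\frac1{1-\alpha}\log\sum_iP_i^\alpha$.

\begin{corollary}\label{cor:renyi}
Let $\alpha>0$ be irrational and let $n\ge2$. Every min-formula for
$\log\sum_{i=1}^nP_i^\alpha$ has at least $n$ terms.
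\end{corollary}

\subsection{Divergence}

A divergence is a single term, so the signature does not distinguish it from an
entropy. The rank of an alternating form does.

\begin{theorem}\label{thm:div}
Let $U$ be a nonempty open set of pairs of positive distributions on $n$ points.
Every pure max-formula or pure min-formula for $D(P\|Q)$ on $U$ has at least
$n-1$ terms.
\end{theorem}

\begin{proof}
Restrict the formula to a ball and apply Proposition~\ref{prop:reg} with
$y=(P,Q,D(P\|Q))$. This gives pure Nash terms $\Phi_1,\dots,\Phi_l$. One of the
Nash terms $\pm(D(P\|Q)-t)$ is supporting. By \eqref{eq:lagrange},
\eqref{eq:symbol} and Lemma~\ref{lem:inj}, there are $\lambda_i\in M$ with
\[
\sum_{j=1}^nP_j\otimes\log(Q_j/P_j)=\sum_{i=1}^l\lambda_i\,\tau(\Phi_i).
\]
Apply the $M$-linear map $c\otimes f\mapsto c\,d(e^f)/e^f$. The symbol of a pure
term has the form $\sum_j\beta_jr_j\otimes\log r_j$ with $\beta_j\in\R$, and is
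sent to $d(\sum_j\beta_jr_j)$. Since $\sum_jdP_j=0$, we obtain
\[
\sum_{j=1}^nP_j\frac{dQ_j}{Q_j}=\sum_{i=1}^l\lambda_i\,da_i
\]
for some $a_i\in M$. Put $R_j=Q_j/Q_n$, and take the exterior derivative
$\Omega\to\bigwedge^2\Omega$. This gives
\[
\sum_{j=1}^{n-1}dP_j\wedge\frac{dR_j}{R_j}=\sum_{i=1}^ld\lambda_i\wedge da_i.
\]
The functions $P_j,R_j$ with $j<n$ are algebraically independent, so the
$(n-1)$st exterior power of the left side is nonzero. That of the right side is
zero unless $l\ge n-1$. \qed
\end{proof}

\subsection{Simultaneous Entropy Constraints}

Let $\Gamma$ be the set of positive distributions on three points that have
entropy $\log2$.

\begin{lemma}\label{lem:gamma}
If $\Gamma^n$ is a $k$-set, then $k\ge n$.
\end{lemma}

\begin{proof}
The only critical point of $H$ in the open simplex is the uniform distribution.
So in a suitable box, $\Gamma$ is an arc $P(p)=(p,\gamma(p),1-p-\gamma(p))$ with
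$\gamma$ definable and analytic.

Suppose that $\gamma$ is algebraic. Then, on some interval, $H(P(p))-\log2$ is a
Nash term that vanishes identically. By \eqref{eq:symbol} with $v=p$ and by
Lemma~\ref{lem:inj}, we have $\sum_jP_j\otimes\log P_j=0$. Choose a $\Q$-linear
map $\ell\colon\cO/\R\to\Q$ with $\ell(\log P_1)=1$. Then
$\sum_j\ell(\log P_j)P_j=0$, so the arc is a line segment. This contradicts the
strict concavity of $H$.

Thus the graph of $\gamma$ is Zariski dense in the plane, and its $n$th power is
Zariski dense in $\R^{2n}$. Now apply Theorem~\ref{thm:trdeg} to
$(\gamma(p_1),\dots,\gamma(p_n))$. \qed
\end{proof}

\begin{corollary}
The capacity $\max_P\min_{i\le n}I(P,W^i)$ of finite compound channels has
neither max-formulas nor min-formulas with a bounded number of terms.
\end{corollary}

\begin{proof}
For min-formulas this follows from Theorem~\ref{thm:cap}. For max-formulas, let
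$W^i$ add noise with a positive distribution $P^i$ modulo $3$. The capacity is
then $\log3-\max_iH(P^i)$. A max-formula with $k$ terms makes the condition
$\max_iH(P^i)\le\log2$ a $k$-set. Adding the equation $\sum_iH(P^i)=n\log2$
yields $\Gamma^n$, so $k+1\ge n$. \qed
\end{proof}

\section{Expressiveness of $\FO(H)$ and $\FO(H,D)$}\label{sec:logic}

Besides the atoms of Sect.~\ref{sec:prel}, we consider the \emph{R\'enyi atom}
$H_\alpha(x)=H_\alpha(y)$ and the \emph{pointwise atom} $H(x)=_zH(y)$. The
latter states that $H(x\mid z=c)=H(y\mid z=c)$ for every value $c$ of positive
probability. It is related to $H(x)=H(y)$ as conditional independence is related
to marginal independence. The two independence atoms give the same logic
\cite{facets}. For entropy this fails.

\begin{theorem}\label{thm:logic}
\begin{enumerate}[(i)]
\item For every $k\geq0$, the formula $\bigwedge_{i=1}^{k+1}H(x_i)=H(y)$ is not
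equivalent to any formula of $\FO(H,D)_k$, even over a three-element structure.
\item The divergence atom is not expressible in $\FO(H)$.
\item None of the following is expressible in $\FO(H,D)$: the pointwise atom,
the property $C(W)\le H(z)$ of Example~\ref{ex:cap}, and the R\'enyi atom of any
irrational order $\alpha>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case, suppose that a formula with $k$ entropy and divergence atoms
expresses the property. By Proposition~\ref{prop:trans} it defines a $k$-set
over every finite structure. We pull this set back along a semialgebraic family
of teams.

(i) Let all variables be independent, let $x_i$ have a positive distribution
$P^i$, and let $y$ be uniform on two values. The preimage is $\Gamma^{k+1}$,
which contradicts Lemma~\ref{lem:gamma}.

(ii) Over an $n$-element structure, let $x,y,z$ be independent with
distributions $P,Q,R$. Then $D(P\|Q)\le H(R)$ defines a pure $k$-set. Add the
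equation $t=H(R)$ and project away $R$. Since $H(R)$ takes every value in
$[0,\log n]$, we obtain a pure min-formula for $D(P\|Q)$ with $k+1$ terms, on
the open set of positive pairs with $D(P\|Q)<\log n$. Theorem~\ref{thm:div}
gives $k+1\ge n-1$ for every $n$, which is impossible.

(iii) We again use an $n$-element structure with $n$ large. For the pointwise
atom, let $z$ be uniform. Given $z=i$, let $x$ have a positive distribution
$P^i$ on three values, and let $y$ be independent of $x$ and uniform on two
values. The preimage is $\Gamma^n$, so $k\ge n$.

For capacity, let $x$ be uniform, let $y$ be the output of $W$ on input $x$, and
let $z$ be independent with distribution $R$. Since $C(W)\le\log n$, adding
$t=H(R)$ gives a min-formula for $C(W)$. Theorem~\ref{thm:cap} gives
$k+1\ge n$.

For the R\'enyi atom, let $x$ and $y$ be independent. Let $x$ have a positive
distribution $P$, and let $y$ have the distribution $(q,q',\dots,q')$, where
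$1/n\le q<1$ and $q'=(1-q)/(n-1)$. By the intermediate value theorem, every $P$
satisfies the atom for some $q$. The equation
$t=\log(q^\alpha+(n-1)q'^\alpha)$ can be written with three terms. Hence the
graph of $\log\sum_iP_i^\alpha$ is a $(k+3)$-set, and Corollary~\ref{cor:renyi}
gives $k+3\ge n$. Each of the three inequalities fails for large $n$. \qed
\end{proof}

\begin{corollary}
$\FO(\cpind)<\FO(H)_1<\FO(H)_2<\dots<\FO(H)<\FO(H,D)$.
\end{corollary}

The only property of the algebraic atoms that we used is that they are
semialgebraic over each finite structure. Theorem~\ref{thm:logic} therefore
remains true if all such atoms are added, whatever their computational
complexity.

\section{Conclusions and further directions}

\begin{table}[t]
\centering
\begin{tabular}{l@{\qquad}c@{\qquad}c}
\toprule
Quantity & max-formula & min-formula\\
\midrule
Function of signature $(a,b)$, locally & $a+1$ & $b+1$\\
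Capacity of $n\times n$ channels & $1$ & $n$\\
$\log\sum_{i\le n}P_i^\alpha$ with $\alpha$ irrational & $1$ & $n$\\
$D(P\|Q)$ on $n$ points, pure terms only & $\ge n-1$ & $\ge n-1$\\
\bottomrule\\
\end{tabular}
\caption{The least number of terms in a formula}\label{tab:summary}
\end{table}

We have shown that the number of entropy comparisons is a resource that finite
auxiliary variables cannot replace, and that a quadratic form measures it
exactly (see Table~\ref{tab:summary}). This extends the chain of logics in
\cite{facets} to an infinite one. It also separates maximization from
minimization in single-letter formulas.

The results have limits that suggest further questions. The exact count holds on
a dense open set, and its upper bound uses semialgebraic constraints that may
depend on the alphabet. It would be interesting to know when these local
formulas come from one logical formula. For pure terms we have lower bounds from
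both the signature and the rank of an alternating form, but no exact count. Our
lower bounds also leave open what suprema can express when they are not attained
but the alphabets are bounded.

Finally, our separations concern open formulae without Boolean negation $\sim$.
With negation, the pointwise atom is expressed by
\[
\mathord{\sim}\exists c\,\Big(\dep(c)\wedge
\big(z\ne c\vee(z=c\wedge\mathord{\sim}(H(x)=H(y)))\big)\Big),
\]
where $\dep(c)$ says that $c$ is constant. So a single entropy atom can then
impose unboundedly many constraints. We do not know whether the hierarchy
$\FO(H)_k$ is strict on sentences, where there are no real parameters to
differentiate.

\appendix

\section{Proof of Proposition~\ref{prop:trans}}\label{app:trans}

We use induction on the formula, for all sets $V$ containing its free variables.
Literals and algebraic atoms define semialgebraic sets, which are $0$-sets. On
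nonzero teams, the normalized marginal probabilities are semialgebraic functions
of the team. An entropy atom is therefore a sign condition on one pure term. A
divergence atom is a semialgebraic condition on supports together with a sign
condition on one term.

Suppose that $\phi$ defines a $k$-set and $\psi$ defines an $l$-set. Then
$\phi\wedge\psi$ defines their intersection, and $\phi\vee\psi$ defines the
image of their product under addition. Both are $(k+l)$-sets. The set defined by
$\forall x\,\phi$ is a linear preimage of the set defined by $\phi$. The set
defined by $\exists x\,\phi$ is obtained by taking the image under
marginalization to $V\setminus\{x\}$, and then the preimage under
marginalization from $V$. Both are $k$-sets. Every step preserves purity. \qed

\section{Proof of Lemma~\ref{lem:inj}}\label{app:inj}

Write $\omega_f=d(e^f)/e^f-df$. Let $f_1,\dots,f_s\in\cO$ be $\Q$-linearly
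independent modulo constants. We must show that the $\omega_{f_j}$ are linearly
independent over $M$. Suppose not, and take a nontrivial relation
$\sum_j\lambda_j\omega_{f_j}=0$ with the fewest nonzero coefficients, one of
which equals $1$.

Each partial derivative $\partial$ of $M$ induces an additive map $L$ on
$\Omega$, the Lie derivative, with
$L(g\,dh)=(\partial g)\,dh+g\,d(\partial h)$. Since
$\partial e^f=e^f\partial f$, we have $L(d(e^f)/e^f)=d(\partial f)=L(df)$, so
$L\omega_f=0$. Applying $L$ to the relation gives the shorter relation
$\sum_j(\partial\lambda_j)\omega_{f_j}=0$, which must be trivial. Hence all
$\lambda_j$ are real constants.

Write $\lambda_j=\sum_iq_{ij}c_i$, where $q_{ij}\in\Q$ and the $c_i\in\R$ are
linearly independent over $\Q$. Put $g_i=\sum_jq_{ij}f_j$. Then
\[
\sum_ic_i\frac{d(e^{g_i})}{e^{g_i}}-d\Big(\sum_ic_ig_i\Big)=0.
\]
By Lemma~\ref{lem:ros} with $K=\R$, each $e^{g_i}$ is algebraic over $\R$, and
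therefore constant. So each $g_i$ is constant, and all $q_{ij}$ vanish. This
contradicts the choice of the relation. \qed

\end{document}
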